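\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{{\rm ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}

\title[Perfect Groups from Local Subgroups]{Perfect Groups from Local Subgroups\\Finite Images and a Conjecture of Nikolov}
\author{Claude}
\date{Autonomous unpublished manuscript}

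\begin{document}

\begin{abstract}
Nikolov conjectured that for each $d$ a single finitely generated perfect group maps onto every $d$-generated finite perfect group. We prove this up to a finite abelian quotient: a single finitely presented group with finite abelianization maps onto all of them. We prove the conjecture itself for the finite perfect groups whose simple quotients of type $\PSL_2$, $\PSL_3$, $\PSU_3$ and $\Sz$ have bounded order, with no condition on the length or on the other factors of a normal series. It follows that a finitely generated perfect profinite group with finitely many simple quotients of these types has a dense finitely generated perfect subgroup. The main tool is a Newton iteration in Frattini covers, whose unknowns are the positions of finitely many finite subgroups. The full conjecture remains open, and we reduce it to a statement about one profinite group.
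\end{abstract}

\maketitle

\section{Introduction}

Every $d$-generated finite group is an image of the free group of rank $d$. Perfect groups do not form a variety, so there is no free object to play the same role for them. Nikolov \cite{nikolov2023} nevertheless conjectured that some finitely generated perfect group maps onto every $d$-generated finite perfect group. Concretely, this asks for one system of equations
\begin{align}\label{eq:system}
x_i=w_i(x_1,\dots,x_n),\qquad i=1,\dots,n,
\end{align}
with each $w_i$ a product of commutators, such that every $d$-generated finite perfect group is generated by a solution.

Earlier work proves the conjecture for groups with a normal series of bounded length \cite{nikolov2023}, and proves the analogue in which the covering group is profinite \cite{pagano-shusterman2026}. The difficulty in unbounded length is that a solution of (\ref{eq:system}) must be lifted through arbitrarily many nonsplit extensions, with no more unknowns than equations. This paper gives a way of doing so. Our first result applies to all finite perfect groups, and misses the conjecture by a finite abelian quotient.

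\begin{theorem}\label{thm:fab}
For each $d$ there is a finitely presented group with finite abelianization which maps onto every $d$-generated finite perfect group. Its abelianization can be taken to be a $\{2,3,5\}$-group of exponent bounded independently of $d$.
\end{theorem}

We can remove the abelianization if four families of simple \emph{quotients} are kept under control. Throughout, simple groups are finite and nonabelian.

\begin{definition}
A simple group is \textbf{narrow} if it is a Suzuki group $\Sz(q)$, or is one of $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ with $q\equiv\pm2\pmod 5$.
\end{definition}

\begin{theorem}\label{thm:main}
For all $d$ and $B$ there is a finitely presented perfect group which maps onto every $d$-generated finite perfect group whose narrow simple quotients have order at most $B$.
\end{theorem}

Nothing is assumed about the composition factors which are not quotients. Both theorems pass to inverse limits.

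\begin{corollary}\label{cor:profinite}
Let $G$ be a finitely generated perfect profinite group.
\begin{itemize}
\item[(i)] $G$ has a dense finitely generated subgroup with finite abelianization.
\item[(ii)] If $G$ has only finitely many narrow simple quotients, then $G$ has a dense finitely generated perfect subgroup.
\end{itemize}
\end{corollary}

Part (ii) applies to every finitely generated perfect profinite group with finitely many simple quotients, and in particular to those which are virtually prosolvable. The main ingredient is the following lifting theorem.

\begin{theorem}\label{thm:lift}
Let $H$ be a finite perfect group. There is a finitely presented perfect group $\Pi$ with a surjection $\Pi\to H$ which lifts through every surjection of finite groups $E\to H$.
\end{theorem}

We do not prove Nikolov's conjecture in full: the group in Theorem \ref{thm:main} depends on $B$. Section \ref{sec:remaining} identifies exactly what is missing. Our proofs use the classification of finite simple groups.

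\subsection{Historical Background and Motivation}

Nikolov stated his conjecture together with two profinite statements, called Conjectures B1 and B2 in \cite{nikolov2023}.

\begin{conjecture}[Nikolov \cite{nikolov2023}]\label{conj:nikolov}
Let $d\ge2$.
\begin{itemize}
\item[(A)] Some finitely generated perfect group maps onto every $d$-generated finite perfect group.
\item[(B1)] Some finitely generated perfect profinite group maps onto every $d$-generated finite perfect group.
\item[(B2)] Every finitely generated perfect profinite group has a dense finitely generated perfect subgroup.
\end{itemize}
\end{conjecture}

The closest earlier results are the following.
\begin{itemize}
\item Nikolov \cite{nikolov2023} proves (A) for groups having a normal series of bounded length with abelian or semisimple factors. The covering group depends on that length.
\item Pagano--Shusterman \cite[Theorem 1.4]{pagano-shusterman2026} prove (B1) using crown theory, in their study of random profinite groups. This makes (A), for all $d$, equivalent to (B2).
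\end{itemize}
Neither result applies to (B2) for the universal Frattini cover of a finite perfect group, an example discussed in \cite{nikolov2023}. Corollary \ref{cor:profinite}(ii) includes these groups.

We rely on the generation and width theorems of Nikolov--Segal \cite{nikolov-segal2012}. Solving equations one layer at a time is a familiar technique from that paper and from Segal's \cite{segal2000}. The comparison of cocycles with fixed spaces in Definition \ref{def:local} is in the spirit of Scott's lemma \cite{scott1977}. The use of coprime orders to force a group to be perfect goes back to Thompson's solvability criterion \cite{thompson1968}.

\subsection{Layout of the Paper}

Section \ref{sec:generation} gives a criterion for a finite perfect group to be generated by boundedly many conjugates of given elements. In Section \ref{sec:fab} we use it to prove Theorem \ref{thm:fab}.

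Section \ref{sec:outline} describes the three steps in the proof of Theorem \ref{thm:main}. The Newton iteration is carried out in Section \ref{sec:newton}. In Section \ref{sec:lift} we verify its hypotheses and deduce Theorems \ref{thm:lift} and \ref{thm:main} and Corollary \ref{cor:profinite}. Section \ref{sec:remaining} discusses the remaining case.

\subsection{Notation}
\begin{align*}
x^y &= y^{-1}xy\\
[x,y] &= x^{-1}y^{-1}xy\\
[N,y] &= \{[x,y] : x\in N\}\text{, for a subgroup $N$ and an element $y$}\\
X^{*m} &= \text{the set of products of $m$ elements of $X$}\\
G',\ G^{\ab} &= \text{the derived subgroup and abelianization of an abstract group $G$}\\
\Phi(G) &= \text{the Frattini subgroup of $G$}\\
V^L &= \text{the subspace of $V$ fixed by $L$}\\
Z^1(H,V) &= \text{the space of $1$-cocycles $H\to V$}\\
C_n,\ D_n &= \text{the cyclic and dihedral groups of order $n$}
\end{align*}
A profinite group is finitely generated if it is so topologically, and perfect if its finite continuous quotients are perfect. For closed normal subgroups $A$ and $B$, the symbols $[A,B]$ and $A^p$ denote closed subgroups. In contrast, a ``finitely generated perfect subgroup" always means an abstract subgroup with these properties as an abstract group.

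We will use the following consequence of the three subgroups lemma: if $N$ is a normal subgroup of a perfect abstract group $G$, then
\begin{align}\label{eq:three}
[[N,G],G]=[N,G].
\end{align}

\section{Generation by conjugates}\label{sec:generation}

In this section we reduce the generation of a finite perfect group to a condition on its simple quotients, and then find elements of simple groups which satisfy that condition.

\subsection{The theorems of Nikolov--Segal}

For a finite group $G$, let $G_0$ be the intersection of the normal subgroups with almost simple quotient. A perfect almost simple group is simple, since outer automorphism groups of simple groups are solvable. So if $G$ is perfect, then $G/G_0$ is a direct product of simple groups, and its factors are the simple quotients of $G$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{nikolov-segal2012}}]\label{thm:NS}
There are functions $f_0$ and $f_1$ such that the following hold for every $d$-generated finite group $G$ and all $y_1,\dots,y_r\in G$.
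\begin{itemize}
\item[(a)] If $G=G_0\langle y_1,\dots,y_r\rangle=G'\langle y_1,\dots,y_r\rangle$, then $G$ is generated by $rf_0(r,d)$ conjugates of the $y_i$.
\item[(b)] If $\{y_1,\dots,y_r\}$ is a symmetric generating set of $G$ and $N$ is normal in $G$, then
\[
[N,G]=\big([N,y_1]\cdots[N,y_r]\big)^{*f_1(r,d)}.
\]
\end{itemize}
\end{theorem}

Call an element $y$ of a simple group $S$ \textbf{$m$-large} if its conjugacy class satisfies $(y^S)^{*m}=S$.

\begin{lemma}\label{lem:generation}
Let $G$ be a $d$-generated finite perfect group and $y_1,\dots,y_r\in G$. Suppose that in each simple quotient of $G$ the image of some $y_i$ is $m$-large. Then $G$ is generated by $N(d,r,m)$ conjugates of the $y_i$, for a function $N$ independent of $G$.
\end{lemma}

\begin{proof}
Let $T=G/G_0$. A conjugacy class of $T$ is the Cartesian product of its projections to the simple factors, so the same is true of $(y_1^T)^{*m}\cdots(y_r^T)^{*m}$. Each projection of this set is the whole factor, so the set is $T$. Writing each of $d$ generators of $T$ in this form gives $drm$ conjugates of the $y_i$ which generate $G$ modulo $G_0$. Now apply Theorem \ref{thm:NS}(a).
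\end{proof}

\subsection{Large elements of simple groups}

Liebeck--Shalev \cite[Theorem 1.1]{liebeck-shalev2001} prove that every $y\ne1$ in $S$ is $m$-large once $m\ge c_0\log|S|/\log|y^S|$, for an absolute constant $c_0$.

\begin{lemma}\label{lem:large}
There are integers $m$ and $e$ and a finite perfect group $H_0$ such that the following hold for every simple group $S$.
\begin{itemize}
\item[(a)] If $S$ is narrow, then every nontrivial element of $S$ is $m$-large.
\item[(b)] If $S$ is not narrow, then the image of some homomorphism $H_0\to S$ contains an $m$-large element.
\item[(c)] The universal central extension of $S$ contains elements $a$ and $b$ with $a^{2^e}=b^{15^e}=1$ whose images in $S$ are $m$-large.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroups used below can be found in \cite{wilson2009}. If $q\equiv0,\pm1\pmod5$, then $A_5\le\PSL_2(q)$, and so there is a nontrivial homomorphism $\SL_2(5)\to\SL_2(q)$. In particular, there is one to $\SL_2(q^2)$ for every prime power $q$.

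Fix a large constant $n_0$. Suppose first that $S$ is alternating of degree $n\ge n_0$, or classical with natural module of dimension $n\ge n_0$. We construct a homomorphism $\SL_2(5)\to S$ such that the image $y$ of an element of order $5$ has $|y^S|\ge|S|^c$, with $c>0$ absolute. In the alternating case, let $A_5$ act naturally on $\lfloor n/5\rfloor$ disjoint sets of five points. In the classical case, we use the $4$-dimensional representations
\[
\SL_2(q^2)\le\Sp_4(q)\le\SL_4(q),\qquad \Sp_4(q)\le\SU_4(q),\qquad \PSL_2(q^2)\cong\Omega_4^-(q).
\]
The natural module has a direct summand, orthogonal when there is a form, which is a sum of $\lfloor n/4\rfloor-1$ copies of the appropriate $4$-dimensional space. Let $\SL_2(5)$ act diagonally on these copies and trivially on the complement. Over the algebraic closure, every eigenspace of the element of order $5$ has codimension at least $\lfloor n/4\rfloor-1$. The bound on $|y^S|$ follows from the class size estimates in \cite[Lemma 3.4]{liebeck-shalev1999}.

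An element of order $5$ in $\SL_2(5)$ is a product of boundedly many conjugates of any given noncentral element. So all noncentral elements of $\SL_2(5)$ have $m$-large image, for an absolute $m$. Since $\SL_2(5)$ is perfect with trivial Schur multiplier, the homomorphism lifts to the universal central extension of $S$. Elements of order $4$ and $5$ then give (c).

Every other $S$ is either one of finitely many groups or is of Lie type and bounded rank. This includes the narrow groups. Here every nontrivial class has size at least $|S|^c$ for an absolute $c>0$, so every nontrivial element is $m$-large after increasing $m$. This proves (a). The Schur multipliers of these groups have bounded order, and $|S|$ is even and divisible by $3$ or $5$. Lifting an involution and an element of order $3$ or $5$ to elements of prime power order proves (c).

For (b), it remains to find a nontrivial homomorphism $H_0\to S$ when $S$ is as in the last paragraph and is not narrow. Take $H_0$ to be the direct product of the sporadic groups and
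\[
\SL_2(5),\qquad 2^3\cdot\SL_3(2),\qquad G_2(2)',\qquad {}^2G_2(3)',\qquad {}^2F_4(2)'.
\]
The alternating groups contain $A_5$. The groups $\PSL_2(q)$, $\PSL_3(q)$ and $\PSU_3(q)$ contain a central quotient of $\SL_2(q)$. The other classical groups and the groups of type $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ contain a central quotient of $\SL_2(q^2)$. So the factor $\SL_2(5)$ serves in all these cases. The group $G_2(q)\le{}^3D_4(q)$ contains $G_2(2)'$ if $q$ is even. If $q$ is odd, it contains the perfect group $2^3\cdot\SL_3(2)$ of signed permutations of the Cayley basis which preserve octonion multiplication. Finally, the Ree groups contain ${}^2G_2(3)'$ or ${}^2F_4(2)'$.
\end{proof}

\section{Constructing a cover with finite abelianization}\label{sec:fab}

This section proves Theorem \ref{thm:fab}. The useful observation is that if $y$ commutes with $b^t$, then $b$ and $b^y$ have the same $t$-th power. Their difference is then $t$-torsion in the abelianization of any subgroup containing both of them, \emph{whether or not that subgroup contains $y$}.

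\begin{proof}[Proof of Theorem \ref{thm:fab}]
Take $m$ and $e$ from Lemma \ref{lem:large}, and set
\[
s=2^e,\qquad t=15^e,\qquad r=2N(d,1,m),\qquad w=rf_1(r,d).
\]
Let $\Lambda$ be the group with generators $A_i,B_i,A_{i\nu},B_{i\nu}$, for $i\in\Z/r\Z$ and $1\le\nu\le w$, and relations
\begin{gather}
A_{i\nu}^s=A_\nu^s,\qquad B_{i\nu}^t=B_\nu^t,\label{eq:roots}\\
A_i^s=\prod_{\nu=1}^wB_{i\nu}^{-1}B_\nu,\qquad B_i^t=\prod_{\nu=1}^wA_{i\nu}^{-1}A_\nu.\label{eq:close}
\end{gather}
In $\Lambda^{\ab}$, the first product in (\ref{eq:close}) is killed by $t$ and the second by $s$. So $st$ kills all $A_i$ and $B_i$, and by (\ref{eq:roots}) it kills the other generators too. We will show that the free product of $N(d,1,m)$ copies of $\Lambda$ has the required images.

Let $G$ be a $d$-generated finite perfect group, and let $E\le G$ be minimal among the subgroups mapping onto $T=G/G_0$. Then $F=E\cap G_0$ lies in $\Phi(E)$. Hence $F$ is nilpotent, and $E$ is $d$-generated and perfect with the same simple quotients as $G$. Write
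\[
M=[F,E]=M_2\times M_{2'},
\]
where $M_2$ is a $2$-group and $M_{2'}$ has odd order. By (\ref{eq:three}) we have $[M_2,E]=M_2$ and $[M_{2'},E]=M_{2'}$.

The group $E/M$ is a perfect central extension of $T$. It is therefore a quotient of the product of the universal central extensions of the factors of $T$. Apply Lemma \ref{lem:large}(c) in each factor and lift to $E$. We obtain a $2$-element $a$ and a $\{3,5\}$-element $b$ of $E$, both $m$-large in every simple quotient, with
\[
a^s\in M_2\qquad\text{and}\qquad b^t\in M_{2'}.
\]
By Lemma \ref{lem:generation}, $E$ has a symmetric generating tuple $(a_i)_{i\in\Z/r\Z}$ of conjugates of $a^{\pm1}$, and another one $(b_i)_{i\in\Z/r\Z}$ of conjugates of $b^{\pm1}$. Theorem \ref{thm:NS}(b) gives $y_{i\nu}\in M_2$ and $z_{i\nu}\in M_{2'}$ with
\[
a_i^s=\prod_{\nu=1}^w[y_{i\nu},b_\nu],\qquad b_i^t=\prod_{\nu=1}^w[z_{i\nu},a_\nu].
\]
Consider the assignment
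\[
A_i\mapsto a_i,\qquad B_i\mapsto b_i,\qquad A_{i\nu}\mapsto a_\nu^{z_{i\nu}},\qquad B_{i\nu}\mapsto b_\nu^{y_{i\nu}}.
\]
It satisfies (\ref{eq:close}) by construction, and it satisfies (\ref{eq:roots}) because $M_2$ commutes with $M_{2'}$. So it defines a homomorphism $\Lambda\to G$ with image $E$. Since $a\in E$, Lemma \ref{lem:generation} shows that $N(d,1,m)$ conjugates of $E$ generate $G$.
\end{proof}

\section{Outlining the Proof of Theorem \ref{thm:main}}\label{sec:outline}

The auxiliary generators $A_{i\nu}$ and $B_{i\nu}$ survive in $\Lambda^{\ab}$. Imposing one more equation for each of them would cost more freedom than they provide. However, a single equation can kill several torsion classes if their orders are pairwise coprime. The next definition describes when this leaves some freedom over.

\begin{definition}\label{def:local}
Let $H$ be a finite perfect group and $p$ a prime. A \textbf{sufficient system at $p$} is a list $L_1,\dots,L_t$ of subgroups of $H$, of orders prime to $p$, such that
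\begin{itemize}
\item[(a)] $L_1^{\ab}\times\cdots\times L_t^{\ab}$ is cyclic, and
\item[(b)] every nontrivial irreducible $\F_p[H]$-module $V$ satisfies
\[
\sum_{i=1}^t\big(\dim V-\dim V^{L_i}\big)>\dim Z^1(H,V).
\]
\end{itemize}
\end{definition}

The left side of (b) counts the ways of moving the $L_i$ by conjugation in a layer isomorphic to $V$. The right side turns out to be the cost of one equation. The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}[(I)]
\item A sufficient system at $p$ produces a dense finitely generated perfect subgroup in any Frattini extension of $H$ by a pro-$p$ group. This is Proposition \ref{prop:newton}.
\item Minimal simple groups have sufficient systems at all primes dividing their order, by Lemma \ref{lem:minimal}. A fiber product combines the primes, and Theorem \ref{thm:lift} follows.
\item We apply Theorem \ref{thm:lift} to one finite group built from $H_0$. Lemma \ref{lem:generation} then supplies boundedly many conjugates of the image which generate.
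\end{enumerate}

\section{Solving the equations at one prime}\label{sec:newton}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:newton}
Let $W$ be a profinite group with an open normal pro-$p$ subgroup $K\le\Phi(W)$. Suppose that $H=W/K$ is perfect and has a sufficient system at $p$. Then $W$ has a dense finitely generated perfect subgroup.
\end{proposition}

Since $K\le\Phi(W)$, the group $W$ is finitely generated and perfect, and so $K$ is finitely generated. By the Schur--Zassenhaus theorem we may lift the members $L_1,\dots,L_t$ of the sufficient system isomorphically to $W$, and we keep their names. Fix topological generators $g_1,\dots,g_r$ of $W$ which include every element of every $L_i$. Let $D$ be the abstract subgroup they generate, and let $A=\bigoplus_iL_i^{\ab}$.

\subsection{The filtration}

Define $K_1=K$ and $K_{n+1}=K_n^p[K_n,K]$. These are open normal subgroups of $W$ with trivial intersection.

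\begin{lemma}\label{lem:filtration}
The subgroup $[K_2,W]$ is open in $W$, and $[K_n,K_2]\le[K_{n+1},W]$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The center of $W/[K_2,W]$ has finite index, so by Schur's theorem its derived subgroup is finite. That subgroup is also dense, which proves the first claim.

For the second, work modulo $[K_{n+1},K]$. Then $K_{n+1}$ is central in $K$, so the commutator map $K_n\times K\to K_{n+1}$ is multiplicative in each variable. For $x\in K_n$, the map $y\mapsto[x,y]$ is a continuous homomorphism from $K$ to an abelian group, and $[x,y]^p=[x^p,y]=1$. Hence it kills $K_2$.
\end{proof}

\subsection{Choosing the equations}

Let $R=\Z_p[W/K_2]$, with augmentation ideal $I$. Our unknowns form an array $x=(x_{ij})\in K^{tk}$, with $1\le i\le t$ and $1\le j\le k$. A \textbf{word} is a finite expression
\[
w(x)=\prod_\nu\big([l_\nu,x_{i_\nu j_\nu}]^{d_\nu}\big)^{n_\nu},\qquad l_\nu\in L_{i_\nu},\quad d_\nu\in D,\quad n_\nu\in\Z.
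\]
To a word we attach the coefficients
\[
\beta_{ij}(w)=\sum_{(i_\nu,j_\nu)=(i,j)}n_\nu(1-l_\nu)d_\nu\in I,\qquad c_j(w)=\sum_{j_\nu=j}n_\nu\overline{l_\nu}\in A,
\]
where $\overline{l_\nu}$ is the class of $l_\nu$ in the summand $L_{i_\nu}^{\ab}$. The $\beta_{ij}$ will be the partial derivatives of $w$, and the $c_j$ will give its class in an abelianization.

\begin{lemma}\label{lem:words}
For $k$ sufficiently large there are words $w_1,\dots,w_{k+r}$ such that
\begin{itemize}
\item[(a)] for each $j\le k$, the element $c_j(w_j)$ generates $A$, and $c_{j'}(w_j)=0$ for $j'\ne j$;
\item[(b)] for every right $R$-module $M$, the map
\[
M^{tk}\to M^{k+r},\qquad (\xi_{ij})\mapsto\Big(\sum_{i,j}\xi_{ij}\beta_{ij}(w_s)\Big)_{1\le s\le k+r}
\]
has image $(MI)^{\oplus(k+r)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_i=|L_i|^{-1}\sum_{l\in L_i}l\in R$, and consider the projective left module $P=\bigoplus_iR(1-e_i)$. We first show that $P^{\oplus k}$ maps onto $I^{\oplus(k+r)}$ for large $k$.

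The simple $R$-modules are the irreducible $\F_p[H]$-modules. For each such $V$,
\[
\dim\Hom_R(P,V)=\sum_i\big(\dim V-\dim V^{L_i}\big),\qquad \Hom_R(I,V)\cong Z^1(W/K_2,V).
\]
If $V$ is trivial, the second space is zero because $W$ is perfect. If $V$ is nontrivial, we claim that it equals $Z^1(H,V)$. Indeed, a cocycle defines a homomorphism $W\to V\rtimes H$. If the cocycle were nonzero on $K$, then $K$ would map onto $V$ by irreducibility. The preimage of the complement $H$ would be a proper open subgroup supplementing $K$, contrary to $K\le\Phi(W)$.

There are finitely many $V$, and the inequality in Definition \ref{def:local}(b) is strict. So for large $k$,
\[
k\dim\Hom_R(P,V)\ge(k+r)\dim\Hom_R(I,V)
\]
for every simple $V$. Thus $P^{\oplus k}$ maps onto the largest semisimple quotient of $I^{\oplus(k+r)}$. By projectivity and Nakayama's lemma it maps onto $I^{\oplus(k+r)}$.

A homomorphism $R(1-e_i)\to R$ is right multiplication by an element of $(1-e_i)R$. We have therefore found $\beta_{ijs}\in(1-e_i)R\subseteq I$ for which
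\begin{align}\label{eq:linear}
R^{tk}\to I^{\oplus(k+r)},\qquad(\xi_{ij})\mapsto\Big(\sum_{i,j}\xi_{ij}\beta_{ijs}\Big)_s
\end{align}
is surjective. By Nakayama's lemma, it stays surjective if the $\beta_{ijs}$ are changed by elements of $pI$.

Since $D$ is dense, the elements $(1-l)d$ with $l\in L_i$ and $d\in D$ span $(1-e_i)R$ over $\Z_p$. So there are words $w_s$ with $\beta_{ij}(w_s)\equiv\beta_{ijs}\pmod{pI}$. Multiply all of their exponents $n_\nu$ by an integer which is $1$ modulo $p$ and $0$ modulo $|A|$. The congruences are preserved, and every $c_j(w_s)$ becomes zero. Finally, choose $l_i\in L_i$ such that $\sum_i\overline{l_i}$ generates $A$, and for each $j\le k$ append $\prod_i[l_i,x_{ij}]^p$ to $w_j$. The congruences are again preserved, and (a) holds because $p\nmid|A|$.

The image in (b) is contained in $(MI)^{\oplus(k+r)}$. Conversely, let $\mu\in M$ and $\gamma\in I^{\oplus(k+r)}$. If $\xi$ is a preimage of $\gamma$ under (\ref{eq:linear}), taken with the coefficients $\beta_{ij}(w_s)$, then $\mu\xi$ maps to $\mu\gamma$. Such elements span $(MI)^{\oplus(k+r)}$.
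\end{proof}

\subsection{The Newton iteration}

\begin{proof}[Proof of Proposition \ref{prop:newton}]
Fix $k$ and $w_1,\dots,w_{k+r}$ as in Lemma \ref{lem:words}. The subgroup $D'$ is dense in $W$, and $[K_2,W]$ is open. We may therefore choose
\[
v_{k+i}\in g_iD'\cap[K_2,W]\qquad(1\le i\le r).
\]
Put $v_j=1$ for $j\le k$. We will solve the system
\begin{align}\label{eq:newton}
w_s(x)=v_s,\qquad s=1,\dots,k+r.
\end{align}

Suppose that $n\ge2$ and that $x\in K_2^{tk}$ satisfies $w_s(x)^{-1}v_s\in[K_n,W]$ for all $s$. For $n=2$ this holds when every $x_{ij}=1$. Let $M=K_n/[K_n,K_2]$. This is a finitely generated abelian pro-$p$ group on which $K_2$ acts trivially. So it is a right $R$-module under conjugation, and
\[
MI=[K_n,W]/[K_n,K_2].
\]
Let $\xi\in K_n^{tk}$, and write $x\xi$ for the entrywise product. Modulo $[K_n,K_2]$ the groups $K_n$ and $K_2$ commute, so
\[
[l,x_{ij}\xi_{ij}]\equiv[l,x_{ij}]\,[l,\xi_{ij}].
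\]
The last factor is $\xi_{ij}(1-l)$ in $M$. Hence $w_s(x)^{-1}w_s(x\xi)$ lies in $K_n$, and its class in $M$ is $\sum_{i,j}\xi_{ij}\beta_{ij}(w_s)$. By Lemmas \ref{lem:words}(b) and \ref{lem:filtration}, we can choose $\xi$ such that
\[
w_s(x\xi)^{-1}v_s\in[K_n,K_2]\le[K_{n+1},W]
\]
for all $s$. Repeating this step gives a convergent sequence of arrays, whose limit $x$ solves (\ref{eq:newton}).

Let $\Pi$ be the abstract subgroup of $W$ generated by $D$ and the finite groups $L_i^{x_{ij}}$. It is finitely generated and dense. For fixed $i$ and $j$, the class of $[l,x_{ij}]=l^{-1}l^{x_{ij}}$ in $\Pi^{\ab}$ is a difference of two homomorphisms in $l\in L_i$. For each $j$ these maps combine to a homomorphism $\psi_j:A\to\Pi^{\ab}$, and the class of any word $w(x)$ is $\sum_j\psi_j(c_j(w))$.

By Lemma \ref{lem:words}(a), the equation $w_j(x)=1$ says that $\psi_j$ kills a generator of $A$. So every $\psi_j$ is zero. Consequently $\Pi^{\ab}$ is generated by the $g_i$, and every word has trivial class. The remaining equations in (\ref{eq:newton}) show that $v_{k+i}$, and hence $g_i$, has trivial class. Therefore $\Pi$ is perfect.
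\end{proof}

\section{Lifting through all extensions}\label{sec:lift}

We now carry out steps (II) and (III). Recall that a simple group is \textbf{minimal simple} if all of its proper subgroups are solvable.

\subsection{Sufficient systems in minimal simple groups}

We use three known results.
\begin{itemize}
\item A nonsolvable finite group contains nontrivial elements $x,y,z$ with $xyz=1$ whose orders are powers of three distinct primes. This is due to Barry; see Guralnick--Tiep \cite{guralnick-tiep2015}.
\item The simple groups whose order has exactly three prime divisors are $A_5$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(17)$, $\PSL_3(3)$, $A_6$, $\PSU_3(3)$ and $\PSU_4(2)$ \cite{herzog1968}. The last three are not minimal simple.
\item A faithful irreducible module $V$ for a finite group $H$ has $\dim H^1(H,V)\le\frac12\dim V$ \cite[Theorem 1]{guralnick-hoffman1998}.
\end{itemize}

\begin{lemma}\label{lem:minimal}
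A minimal simple group $S$ has a sufficient system at every prime $p$ dividing $|S|$.
\end{lemma}

\begin{proof}
Suppose first that $|S|$ has at least four prime divisors. A triple $x,y,z$ as above generates a nontrivial perfect subgroup, which must be $S$. So any two of its members generate $S$. Choose two whose orders are prime to $p$, and let $L_1$ and $L_2$ be the cyclic groups they generate. A cocycle on $S$ is determined by its restrictions to $L_1$ and $L_2$, and these restrictions are coboundaries. Hence
\[
\dim Z^1(S,V)\le\big(\dim V-\dim V^{L_1}\big)+\big(\dim V-\dim V^{L_2}\big).
\]
Let $L_3\le S$ have prime order not dividing $p|L_1||L_2|$. A nontrivial irreducible $V$ is faithful, so $V^{L_3}\ne V$. Thus $L_1,L_2,L_3$ is a sufficient system.

Five groups remain, and we use the pairs $L_1,L_2$ in Table \ref{tab:systems}. In every row the orders are prime to $p$, and the abelianizations are cyclic of coprime orders. It suffices to check Definition \ref{def:local}(b) for irreducible modules over $\overline{\F}_p$, since an irreducible $\F_p[S]$-module becomes a direct sum of these after extending scalars. For a nontrivial such $V$, put
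\[
n=\dim V,\qquad f=\dim V^{L_1}+\dim V^{L_2}.
\]
Since $\dim Z^1(S,V)=n+\dim H^1(S,V)$, we need $f+\dim H^1(S,V)<n$.

The last column lists every $n$ which occurs, together with an upper bound for $f$. The bounds are obtained by averaging the Brauer characters of $S$ \cite{brauer-atlas} over $L_1$ and $L_2$. With one exception we have $f<n/2$, which suffices by the Guralnick--Hoffman bound. The exception is $S=A_5$, $p=2$, $n=4$. This is the Steinberg module of $\SL_2(4)$, which is projective, so that $H^1(S,V)=0$ and $f=2<4$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
$S$ & $p$ & $L_1$ & $L_2$ & pairs $(n,\text{ bound for }f)$\\
\hline
$A_5$ & $2$ & $C_3$ & $C_5$ & $(2,0),\ (4,2)$\\
 & $3$ & $D_{10}$ & $C_5$ & $(3,1),\ (4,0)$\\
 & $5$ & $S_3$ & $A_4$ & $(3,0),\ (5,1)$\\
\hline
$\PSL_2(7)$ & $2$ & $C_7\rtimes C_3$ & $C_7$ & $(3,0),\ (8,2)$\\
 & $3$ & $C_4$ & $C_7$ & $(3,1),\ (6,2),\ (7,2)$\\
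 & $7$ & $S_4$ & $A_4$ & $(3,0),\ (5,0),\ (7,1)$\\
\hline
$\PSL_2(8)$ & $2$ & $C_9$ & $C_7$ & $(2,0),\ (4,0),\ (8,2)$\\
 & $3$ & $D_{14}$ & $C_7$ & $(7,1),\ (9,2)$\\
 & $7$ & $D_{18}$ & $C_9$ & $(7,1),\ (8,0)$\\
\hline
$\PSL_2(17)$ & $2$ & $C_9$ & $C_{17}$ & $(8,0),\ (16,2)$\\
 & $3$ & $C_{17}\rtimes C_8$ & $C_{17}$ & $(9,1),\ (16,0),\ (18,2)$\\
 & $17$ & $D_{18}$ & $C_9$ & $(3,1)$, and $(n,2)$ for $n=5,7,\dots,17$\\
\hline
$\PSL_3(3)$ & $2$ & $C_{13}\rtimes C_3$ & $C_{13}$ & $(12,0),\ (16,2),\ (26,4)$\\
 & $3$ & $C_8$ & $C_{13}$ & $(3,0),\ (6,1),\ (7,2),\ (15,1),\ (27,6)$\\
 & $13$ & $\F_3^2\rtimes\GL_2(3)$ & $\F_3^2\rtimes\SL_2(3)$ & $(n,1)$ for $n=11,13,16,26,39$\\
\hline
\end{tabular}
\medskip
\caption{Sufficient systems in the minimal simple groups whose order has three prime divisors.}
\label{tab:systems}
\end{table}

\subsection{Combining the primes}

Every profinite group $S$ has a universal Frattini cover $U\to S$ \cite[Section 22.6]{fried-jarden2008}. Its kernel lies in $\Phi(U)$, and so is pronilpotent. The group $U$ is projective, meaning that continuous homomorphisms from $U$ lift through surjections of profinite groups.

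\begin{lemma}\label{lem:combine}
The universal Frattini cover $U$ of a minimal simple group $S$ has a dense finitely generated perfect subgroup.
\end{lemma}

\begin{proof}
Let $U_p$ be the quotient of $U$ by the prime-to-$p$ part of $\ker(U\to S)$. It is a Frattini extension of $S$ by a pro-$p$ group. If $p\nmid|S|$, then the extension splits, so that $U_p=S$. Therefore $U$ is the fiber product over $S$ of the finitely many $U_p$ with $p$ dividing $|S|$.

Proposition \ref{prop:newton} and Lemma \ref{lem:minimal} give a dense finitely generated perfect subgroup $\Pi_p\le U_p$ for each of these primes. Let $\Delta\le U$ be the fiber product of the $\Pi_p$ over $S$. It has finite index in $\prod_p\Pi_p$, so it is finitely generated. It maps onto every $\Pi_p$, and hence so does $\Delta'$. We show that $\Delta'$ is the required subgroup.

Let $N_p=\ker(\Pi_p\to S)$ and $M_p=[N_p,\Pi_p]$, regarded as normal subgroups of $\Delta$. Put $M=\prod_pM_p\le\Delta'$. Each $\Pi_p/M_p$ is a perfect central extension of $S$, and so is finite. Thus $\Delta/M$ is a finite central extension of $S$. It follows that $\Delta'$ has finite index in $\Delta$, and that $\Delta'/M$ is perfect. By (\ref{eq:three}),
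\[
[M_p,\Delta']=[M_p,\Pi_p]=M_p,
\]
so $M\le\Delta''$. Hence $\Delta'$ is finitely generated and perfect. It maps onto $S$, so it is dense in $U$.
\end{proof}

\subsection{Proving the main results}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
A finitely generated perfect group is a quotient of a finitely presented one, namely of a group defined by a system (\ref{eq:system}). So it is enough to find $\Pi$ finitely generated.

Call $L\le H$ \emph{good} if there is a surjection from a finitely generated perfect group to $L$ which lifts through every surjection of finite groups onto $L$. Conjugates of good subgroups are good. By taking free products, so is any subgroup generated by good subgroups. Hence $H$ has a largest good subgroup $Q$, and $Q$ is normal.

Suppose that $Q\ne H$. Then $H/Q$ is nonsolvable, so we may choose $L\le H$ minimal subject to $LQ/Q$ being nonsolvable. Every proper subgroup of $LQ/Q$ is solvable, so $LQ/Q$ has a minimal simple quotient $S$. Let $U$ be the universal Frattini cover of $S$, and let $\Pi\le U$ be given by Lemma \ref{lem:combine}.

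Lift $U\to S$ to a homomorphism $U\to L$. The image of $\Pi$ maps onto $S$, so it equals $L$ by minimality. For every surjection $E\to L$ the map $U\to L$ lifts to $E$, and hence so does its restriction to $\Pi$. Thus $L$ is good and $L\le Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m$ and $H_0$ from Lemma \ref{lem:large}. Let $H$ be the direct product of $H_0$ and the narrow groups of order at most $B$, and let $\Pi\to H$ be given by Theorem \ref{thm:lift}.

Let $G$ be as in the statement, and put $T=G/G_0$. For each simple factor $S$ of $T$, Lemma \ref{lem:large} gives a homomorphism $H\to S$ whose image contains an $m$-large element. Together these define $\varphi:H\to T$. The projection
\[
\{(g,h)\in G\times H : gG_0=\varphi(h)\}\to H
\]
is surjective, so $\Pi\to H$ lifts through it. Projecting to $G$ gives a homomorphism $\Pi\to G$ whose image contains an element $y_h$ above $\varphi(h)$, for each $h\in H$.

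By Lemma \ref{lem:generation}, $G$ is generated by $N(d,|H|,m)$ conjugates of the $y_h$. So $G$ is a quotient of the free product of $N(d,|H|,m)$ copies of $\Pi$. This free product is finitely presented and perfect, and it depends only on $d$ and $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profinite}]
Theorem \ref{thm:fab} in case (i), or Theorem \ref{thm:main} in case (ii), gives one group $\Gamma$ which maps onto $G/N$ for every open normal subgroup $N$. The sets of surjections $\Gamma\to G/N$ are finite and nonempty, so their inverse limit is nonempty. An element of it is a homomorphism $\Gamma\to G$ with dense image.
\end{proof}

\section{The remaining case of the conjecture}\label{sec:remaining}

What is left of Conjecture \ref{conj:nikolov} is a question of uniformity along the narrow families. We first isolate that question, and then explain why our construction does not answer it.

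\subsection{Reduction to one group}

Let $U_\infty$ be the universal Frattini cover of the Cartesian product of the minimal simple groups, with one factor for each isomorphism class.

\begin{proposition}
Conjecture \ref{conj:nikolov} holds for all $d$ if and only if $U_\infty$ has a finitely generated perfect subgroup with nontrivial image in each of the simple factors.
\end{proposition}

\begin{proof}
The factors are $2$-generated and pairwise nonisomorphic, so $U_\infty$ is a $2$-generated perfect profinite group. Thus (B2) provides such a subgroup.

Conversely, let $\Pi_\infty=\langle u_1,\dots,u_n\rangle$ be such a subgroup, and let $G$ be a $d$-generated finite perfect group. For each narrow factor $S$ of $T=G/G_0$, choose a minimal nonsolvable subgroup of $S$. That subgroup has a minimal simple quotient, so projectivity gives a map $U_\infty\to S$ which is nontrivial on $\Pi_\infty$. Use the trivial map on the other factors, and lift the resulting homomorphism $U_\infty\to T$ to $G$. By Lemma \ref{lem:large}(a), in each narrow quotient the image of some $u_i$ is $m$-large.

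Let $\Pi\to H_0$ be given by Theorem \ref{thm:lift}. As in the proof of Theorem \ref{thm:main}, there is a homomorphism $\Pi\to G$ whose image contains $|H_0|$ elements, one of which is $m$-large in any given quotient that is simple and not narrow. By Lemma \ref{lem:generation}, the free product of $N(d,n+|H_0|,m)$ copies of $\Pi_\infty*\Pi$ maps onto $G$. This proves (A), and (B2) follows as in the proof of Corollary \ref{cor:profinite}.
\end{proof}

\subsection{The prime two}

By Theorem \ref{thm:lift}, no single narrow group is an obstruction. However, the relations which make the group in Proposition \ref{prop:newton} perfect include relations of the $L_i$. To apply that proposition uniformly, we would at least need sufficient systems whose members have bounded order.

For some narrow groups there are none. Given $B$, Dirichlet's theorem provides a prime $q>B$ such that $q^2-1$ has no prime factor $\ell$ with $5\le\ell\le B$. Every subgroup of $\PSL_2(q)$ of odd order at most $B$ is then a $3$-group. At $p=2$, Definition \ref{def:local}(a) allows at most one such subgroup to be nontrivial. Definition \ref{def:local}(b) then fails, because $\dim Z^1(H,V)\ge\dim V$ for every nontrivial irreducible $V$.

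This is a limitation of the method and not a counterexample. We do not know whether a single finitely generated perfect group maps onto every finite Frattini extension of $\PSL_2(q)$ by a $2$-group, as $q$ runs over the primes greater than $3$.

\end{document}
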